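\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vk}{\textsc{vk}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\sE}{\mathrm{s}\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Fd}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Van Kampen completions]{Every topos with natural numbers has a Van Kampen completion}
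\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a non-degenerate topos some finite colimits fail the Van Kampen condition. For Grothendieck toposes this is repaired by passing to an $\infty$-category of stacks, a construction that depends on infinite colimits. We show that recursion is enough. Our main theorem is that every arithmetic universe is the reflective subcategory of discrete objects of an $\infty$-category in which all finite colimits exist and are Van Kampen. An elementary topos has such a completion exactly when it has a natural numbers object. We also complete a pretopos that has no list objects; in this completion the $2$-sphere is a pushout of discrete objects.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent A colimit is Van Kampen (\vk) when to give an object over it is the same as to give compatible objects over its pieces. Several familiar exactness properties are of this form. Coproducts are \vk\ in extensive categories~\cite{CLW} and pushouts along monos are \vk\ in adhesive categories~\cite{LS05}; toposes belong to both classes~\cite{LS06}. Heindel and Soboci\'nski~\cite{HS} explained the condition as a universal property: given pullbacks and enough colimits, the \vk-cocones are those that become bicolimits of spans.

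No non-trivial ordinary category has all its finite colimits \vk. In higher categories the obstruction disappears. By work of Rezk~\cite{Rezk} and Lurie~\cite{HTT}, every Grothendieck topos is the category of discrete objects of an $\infty$-topos, and in an $\infty$-topos every colimit is \vk. Thus the colimits of a Grothendieck topos can all be corrected without adding a single new set. We call such an enlargement a \emph{Van Kampen completion}.

Many toposes of interest in logic and computer science, among them the free topos and the effective topos, lack the infinite colimits on which this construction rests. Existing methods reach some of them, or give part of a completion. Gambino, Henry, Sattler and Szumi{\l}o~\cite{GHSS} obtain \vk-colimits from any category with finite limits and countable \vk-coproducts, but in general they change the discrete objects. Lurie's coherent objects~\cite[Appendix~A]{SAG} enlarge any pretopos without changing its discrete objects, but they need not have pushouts (compare~\cite{Anel}). Other constructions start from a particular presentation of the topos, such as a filter quotient~\cite{RasekhFilter} or tripos and realizability data~\cite{AE,Mar1,Mar2}. In the opposite direction, Rasekh~\cite{RasekhNNO} and Sattler and W\"arn~\cite{SW} showed that, in the presence of dependent products, finite \vk-colimits produce a natural numbers object.

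\smallskip
Our central result is that this necessary condition is sufficient: \emph{an elementary topos has a Van Kampen completion if and only if it has a natural numbers object}. We assume no infinite colimits, universes or choice principles in the topos. We do not even need exponentials, since the construction works for every arithmetic universe, that is, every pretopos with list objects.

The completion consists of Lurie's coherent objects, and the task is to find its colimits. They are not the colimits of the surrounding stacks. There the loops of the circle form the external group of integers, whereas we need the internal one. We correct this by iterating Kan's subdivision along the \emph{internal} natural numbers, and we prove that the correction does not change the coherent objects that lie over a colimit.

Two further results show how far lists are needed. Among pretoposes with natural numbers, the arithmetic universes are exactly those that have a completion and in which every object embeds in a group. The condition on groups cannot be omitted: we construct a completion of the finite-dimensional simplicial sets. This example also shows that W\"arn's theorem~\cite{Warn}, that the suspension of a set is a $1$-type, does not follow from the Van Kampen condition alone.

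\subsection*{Structure of the paper}
Section~\ref{sec:completions} defines completions and explains why they must be higher categories. Section~\ref{sec:au} recalls arithmetic universes and derives the necessary conditions. Section~\ref{sec:coherent} describes coherent stacks by means of simplicial objects. Section~\ref{sec:subdivision} contains the technical lemmas on internal subdivision, from which the main theorem is deduced in Section~\ref{sec:main}. The completion without lists is constructed in Section~\ref{sec:exotic}.

\section{Van Kampen completions}
\label{sec:completions}

\noindent We use the language of $\infty$-categories~\cite{HTT}, with ordinary categories as a special case. An object is \emph{discrete} if all mapping spaces into it are sets. A \emph{cover} is an effective epimorphism. A diagram is \emph{finite} if it is indexed by a finite simplicial set. A category that is to be completed is treated as small, by enlarging the universe if necessary.

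\begin{defi}[Van Kampen cocones]
Let $\C$ be an $\infty$-category with finite limits. A cocone from a diagram $D$ to an object $A$ is \emph{Van Kampen} if pulling back along it gives an equivalence
\[
\C\dn A\;\longrightarrow\;\lim\nolimits_j\,\C\dn D_j .
\]
\end{defi}

The right hand side consists of the cartesian transformations into $D$, so for ordinary categories this is~\cite[Definition~4.2]{HS}. If the cocone is \vk\ and $X\to A$ has pullbacks $X_j\to D_j$, then
\[
\Map(X,Y)\simeq\Map_A(X,A\times Y)\simeq\lim\nolimits_j\Map_{D_j}(X_j,D_j\times Y)\simeq\lim\nolimits_j\Map(X_j,Y).
\]
Hence a \vk-cocone is a colimit, and so is each of its pullbacks.

\begin{defi}[Van Kampen completions]
A \emph{\vk-category} is an $\infty$-category with finite limits in which every finite diagram has a \vk-cocone. A \emph{\vk-completion} of an ordinary category $\E$ is a \vk-category $\C$ such that
\begin{enumerate}[(i)]
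\item $\E$ is the full subcategory of discrete objects of $\C$;
\item the inclusion has a left adjoint $\pi_0\colon\C\to\E$ that preserves finite products.
\end{enumerate}
\end{defi}

\begin{exa}
Every $\infty$-topos is a \vk-completion of its discrete objects~\cite[Theorem~6.1.3.9 and Lemma~6.5.1.2]{HTT}. In particular, spaces are a \vk-completion of sets.
\end{exa}

\subsection{Ordinary categories are not enough}
A cartesian transformation into the diagram $1\rightrightarrows1$ is an object with an automorphism. In an ordinary category the colimit of this diagram is $1$. If it is \vk, then every automorphism is an identity, including the symmetry of $1+1$. If coproducts and the initial object are also \vk, then $0\cong1$ and the category is trivial.

In a \vk-category the colimit of $1\rightrightarrows1$ is instead a circle, and its loops iterate automorphisms. This observation underlies~\cite{RasekhNNO,SW}. We need a version for families of automorphisms. An \emph{$A$-action} on $Y$ is an automorphism of $A\times Y$ over $A$, written $(a,y)\mapsto(a,a\cdot y)$. A \emph{$\Gamma$-indexed} $A$-action is a $(\Gamma\times A)$-action, written $a\cdot_\gamma y$.

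\begin{lem}[Free actions]\label{lem:free}
Suppose that $\E$ has a \vk-completion and let $A\in\E$. There is an object $F_A\in\E$, with an $A$-action and a point $o$, that has the following property. For every $\Gamma$-indexed $A$-action on $Y$ and every $y\colon\Gamma\to Y$ in $\E$, there is a unique $r\colon\Gamma\times F_A\to Y$ with
\[
r(\gamma,o)=y(\gamma),\qquad r(\gamma,a\cdot w)=a\cdot_\gamma r(\gamma,w).
\]
\end{lem}
\begin{proof}
Let $b\colon1\to B$ be the coequaliser of $A\rightrightarrows1$ in the completion $\C$, and put $W=1\times_B1$. Then $\Gamma\times B$ is the coequaliser of $\Gamma\times A\rightrightarrows\Gamma$. The \vk-condition identifies $\C\dn(\Gamma\times B)$ with the objects over $\Gamma$ that carry a fibrewise $A$-action. Under this identification $\Gamma\times b$ becomes $\Gamma\times W$, and maps out of it correspond to sections of the underlying object over $\Gamma$. So $W$ has the stated property in $\C$. Since $Y$ is discrete and $\pi_0$ preserves finite products, $F_A=\pi_0W$ has it in $\E$.
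\end{proof}

\section{Arithmetic universes}
\label{sec:au}

\noindent A \emph{pretopos} is an ordinary category that is exact and extensive~\cite[A1.4]{Elephant}. Natural numbers objects and list objects are always understood to allow recursion with parameters.

\begin{defi}[Arithmetic universes~\cite{Maietti}]
An \emph{arithmetic universe} is a pretopos with list objects.
\end{defi}

The notion goes back to Joyal. We use a standard equivalent form of it. Let $N$ be a natural numbers object. A \emph{sequence} in $X$ of length $n\colon\Gamma\to N$ is a map
\[
\{(\gamma,k)\in\Gamma\times N\mid k<n(\gamma)\}\longrightarrow X .
\]
We say that $X$ \emph{has finite powers} if there is an object $X^*\to N$ such that sequences of length $n$ correspond naturally to lifts of $n$ to $X^*$. We write $X^n\in\E\dn\Gamma$ for the pullback of $X^*$ along $n$.

A pretopos is an arithmetic universe if and only if it has a natural numbers object and all its objects have finite powers. Indeed, recursion on lists defines the entries of a list and recursion on $N$ tabulates a sequence; conversely, recursion on the length makes $X^*$ a list object. Slices of arithmetic universes are arithmetic universes, and pullback functors preserve the structure~\cite{Maietti}.

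\begin{exa}\label{exa:lcc}
A locally cartesian closed pretopos with a natural numbers object is an arithmetic universe, because finite powers are exponentials in a slice. This includes every elementary topos with a natural numbers object.
\end{exa}

We now derive the necessary conditions in the main theorem. The first is a direct consequence of the work of Sattler and W\"arn.

\begin{prop}\label{prop:nno}
A locally cartesian closed pretopos that has a \vk-completion has a natural numbers object.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:free}, $F_1$ is an integers object: it is initial among objects with a point and an automorphism. It remains so in every slice, since pullback functors have right adjoints. A locally cartesian closed extensive category with an integers object has a natural numbers object~\cite{SW}.
\end{proof}

\begin{prop}\label{prop:lists}
Let $\E$ be a pretopos with a natural numbers object and a \vk-completion. If every object of $\E$ embeds in a group, then $\E$ is an arithmetic universe.
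\end{prop}
\begin{proof}
First let $G$ be a group and put $A=N\times G$. For $k\in N$, let $(j,g)\in A$ act on $G$ by left multiplication with $g$ if $j=k$, and trivially otherwise. Lemma~\ref{lem:free} gives a map $r\colon N\times F_A\to G$ that respects these actions and has $r(k,o)=1$. For a sequence $g=(g_k)_{k<n}$, recursion defines
\[
\langle g\rangle=(n-1,g_{n-1})\cdot\ldots\cdot(0,g_0)\cdot o\;\in F_A .
\]
By induction, $r(k,\langle g\rangle)$ is $g_k$ for $k<n$ and is $1$ otherwise. Now form the equaliser
\[
G^*=\{(n,w)\in N\times F_A\mid w=\langle (r(k,w))_{k<n}\rangle\}.
\]
The assignments $g\mapsto(n,\langle g\rangle)$ and $(n,w)\mapsto(r(k,w))_{k<n}$ are natural and mutually inverse. So $G$ has finite powers.

Every mono in a pretopos is regular~\cite[A1.4]{Elephant}. Using the hypothesis twice, any object $X$ is therefore the equaliser of two maps $G\rightrightarrows H$ between the underlying objects of groups. The equaliser of $G^*\rightrightarrows H^*$ provides its finite powers.
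\end{proof}

\begin{lem}\label{lem:groups}
Every object of an arithmetic universe embeds in a group.
\end{lem}
\begin{proof}
For $u,v\in X^*$ write $u\sim v$ if some permutation of positions, coded by a number, carries $u$ to $v$. This is a congruence for concatenation. The quotient $M$ is a commutative monoid and $X\to M$ is mono. Suppose that $ux\sim vx$ with $x\in X$. After exchanging two positions that both hold $x$, we may assume that the permutation fixes the last position, so $u\sim v$. Removing the entries of a given list one at a time, we see that $M$ is cancellative. Hence it embeds in its group of differences.
\end{proof}

\section{Coherent stacks}
\label{sec:coherent}

\noindent In this section $\E$ is any pretopos. The material is essentially due to Lurie~\cite[Appendix~A]{SAG}; we include the arguments in the form that we need.

Give $\E$ the topology of finite jointly covering families. Let $\X$ be the hypercomplete $\infty$-topos of sheaves on this site, presented by simplicial sheaves and local weak equivalences~\cite{Jardine}. We call its objects \emph{stacks}. A \emph{point} is a pretopos functor $p\colon\E\to\mathbf{Set}$. We use the following standard facts.
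\begin{enumerate}[(S1)]
\item The Yoneda embedding $\E\to\X$ is fully faithful and preserves finite limits, finite coproducts and covers. If $U\in\E$ and a family $B_i\to B$ is jointly covering, then any map $U\to B$ lifts to some $B_i$ on each member of a finite cover of $U$ in $\E$.
\item All small colimits in $\X$ are \vk, pullback along a cover is conservative, and the reflection $\pi_0$ onto discrete objects preserves finite products~\cite[Chapter~6]{HTT}.
\item Each point extends to a functor from $\X$ to spaces that preserves colimits and finite limits. These functors are jointly conservative. This is Deligne's completeness theorem; see~\cite[\S A.4]{SAG}.
\end{enumerate}

\begin{defi}[Coherent maps]
A map $f\colon Y\to B$ of stacks is \emph{compact} if for each $U\to B$ with $U\in\E$ there is a cover $V\to U\times_BY$ with $V\in\E$. It is \emph{coherent} if it is compact and so are all its iterated diagonals. We write $\Coh(B)$ for the full subcategory of $\X\dn B$ on the coherent maps, and $\hE=\Coh(1)$ for the $\infty$-category of \emph{coherent stacks}.
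\end{defi}

\begin{lem}\label{lem:coherent}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Coherent maps include the maps of $\E$ and are closed under pullback and composition. If $g$ and $gf$ are coherent, then so is $f$.
\item A map is compact, or coherent, if its pullbacks along a jointly covering family are.
\item $\hE$ is closed in $\X$ under finite limits and finite coproducts, and $\Coh(B)=\hE\dn B$ for $B\in\hE$.
\item If $Y\in\hE$ then $\pi_0Y\in\E$. In particular, the discrete objects of $\hE$ are those of $\E$.
\item For every small diagram $D$ in $\X$, pullback is an equivalence from $\Coh(\colim D)$ to $\lim_j\Coh(D_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Compact maps include those of $\E$ and are closed under pullback and composition, since covers are closed under both operations. Diagonals commute with pullback, and the diagonal of $gf$ is the diagonal of $f$ followed by a pullback of the diagonal of $g$. The first assertion follows by induction on the number of diagonals. For the second, $f$ is a pullback of the diagonal of $g$ followed by a pullback of $gf$.

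(ii) Given $U\to B$, choose a finite cover $U_j\to U$ as in (S1) and covers $V_j\to U_j\times_BY$. Then $\coprod_jV_j$ covers $U\times_BY$. The same argument applies to the diagonals.

(iii) The claims about limits and slices follow from (i). If $Y,Y'\in\hE$, then $Y+Y'\to1+1$ is coherent by (ii), while $0$ and $1+1$ lie in $\E$.

(iv) Choose covers $V\to Y$ and $V'\to V\times_YV$ with $V,V'\in\E$. The kernel pair of $V\to\pi_0Y$ is the image of $V'\to V\times V$. It is an equivalence relation in $\E$, so its quotient $\pi_0Y$ lies in $\E$.

(v) This follows from (S2) and (ii), since the $D_j$ jointly cover their colimit.
\end{proof}

\subsection{Simplicial presentations}
Let $\sE$ be the category of simplicial objects in $\E$. We regard objects of $\E$ as constant simplicial objects, and write $|X|$ for the colimit in $\X$ of a simplicial object $X$. At a point $p$, the stack $|X|$ becomes the homotopy type of the simplicial set $pX$.

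A map in $\sE$ is a \emph{fibration}, or a \emph{weak equivalence}, if every point takes it to a Kan fibration, or a weak homotopy equivalence. An object $X$ is \emph{Kan} if $X\to1$ is a fibration. No choice of horn fillers is required. By (S3) and the corresponding facts for simplicial sets, $|{-}|$ inverts weak equivalences and preserves pullbacks along fibrations.

\begin{lem}\label{lem:kan}
If $X\in\sE$ is Kan, then $|X|$ is coherent.
\end{lem}
\begin{proof}
For maps $Y\to X\leftarrow Y'$ of Kan objects put $Y\times^h_XY'=Y\times_XX^{\Delta^1}\times_XY'$. Checking at points, this is a Kan object that realises the pullback in $\X$.

Let $f\colon Y\to X$ be any map of Kan objects. The pullback of $|f|$ along the cover $X_0\to|X|$ has domain $|X_0\times^h_XY|$. This is covered by its object of vertices, which lies in $\E$, so it is compact over $X_0$. By Lemma~\ref{lem:coherent}(ii), $|f|$ is compact. The diagonal of $|f|$ is the realisation of $Y\to Y\times_X^hY$, which is again a map of Kan objects. By induction $|f|$ is coherent. Now take the map to $1$.
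\end{proof}

\begin{lem}[Resolutions]\label{lem:resolution}\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $W$ is a simplicial object of $\hE$, then $|W|\simeq|Y|$ for some $Y\in\sE$.
\item If $X\in\sE$, then every coherent map into $|X|$ is the realisation of a fibration $Y\to X$ in $\sE$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $L_n$ and $M_n$ for latching and matching objects in $\X$. We construct $Y\to W$ degree by degree, in such a way that $Y_n=L_nY+V_n$ with $V_n\in\E$. To extend the construction to degree $n$ is to factorise the map
\[
L_nY\longrightarrow T_n=W_n\times_{M_nW}M_nY ;
\]
see~\cite[\S A.2.9]{HTT}. By the Eilenberg--Zilber lemma, applied at points, $L_nY$ is the coproduct of the $V_k$ indexed by the surjections $[n]\to[k]$ with $k<n$. So it lies in $\E$. The stack $T_n$ is a finite limit of coherent stacks. Choose a cover $V_n\to T_n$ with $V_n\in\E$, and put $Y_n=L_nY+V_n$.

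At each point, $Y\to W$ is now a map of simplicial spaces with the right lifting property against all $\partial\Delta^n\to\Delta^n$. Such a map induces an equivalence of realisations~\cite[\S A.5]{SAG}, \cite{MG}. Hence $|Y|\simeq|W|$.

(ii) Given a coherent $Z\to|X|$, put $W_n=X_n\times_{|X|}Z$. These stacks are coherent and $|W|\simeq Z$. Construct $Y\to W$ as in (i) and pass to a point. The map $Y\to W$ lifts against horn inclusions, since they are built from boundary inclusions. The map $W\to X$ does so because it is a pullback of a map of constant simplicial spaces, and horn inclusions are weak equivalences. So $Y\to X$ is a fibration.
\end{proof}

\section{Subdivision in an arithmetic universe}
\label{sec:subdivision}

\noindent The previous section suggests how to find a colimit in $\hE$: form it in $\X$, present it as $|X|$, and replace $X$ by a Kan object. The classical replacement is a countable union, which we cannot form in $\E$. Here we construct an internal substitute. It will in general change the stack $|X|$, so we must establish its properties directly.

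Write $\sd$ for barycentric subdivision and $\Ex$ for its right adjoint, so that $(\Ex Y)_k$ is the set of maps $\sd\Delta^k\to Y$. The last vertex maps $\sd\Delta^k\to\Delta^k$, which are split surjections, induce $e\colon Y\to\Ex Y$. Since $\sd\Delta^k$ is finite, $\Ex$ and $e$ make sense in $\sE$ and commute with points. We recall three facts about simplicial sets. The first two are due to Kan~\cite{Kan} (see also~\cite[\S III.4]{GJ}); for the third see Moss~\cite{Moss}.
\begin{enumerate}[(K1)]
\item The map $e\colon Y\to\Ex Y$ is a weak equivalence.
\item Every horn in $\Ex Y$ has a filler after composition with $e\colon\Ex Y\to\Ex\Ex Y$.
\item The inclusion $\sd\Lambda^k_i\to\sd\Delta^k$ is a finite composite of pushouts of horn inclusions, necessarily of dimension at most $k$.
\end{enumerate}

\begin{lem}\label{lem:homotopy}
The maps $e_{\Ex Y}$ and $\Ex e_Y$ from $\Ex Y$ to $\Ex\Ex Y$ are simplicially homotopic, naturally in $Y\in\sE$.
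\end{lem}
\begin{proof}
The complex $\sd\Delta^k$ is the nerve of the poset of non-empty subsets of $[k]$, and $\sd^2\Delta^k$ is the nerve of the poset of chains $c=(S_0\subset\dots\subset S_r)$ of such subsets. The two maps are induced by
\[
u(c)=\{\max S_0,\dots,\max S_r\}\qquad\text{and}\qquad v(c)=S_r .
\]
For monotone $t\colon[k]\to[1]$, let $h_t(c)$ be $u(c)$ if $t(\max S_r)=0$, and $v(c)$ otherwise. This is monotone because $u(c)\subseteq v(c)$, and it is natural in $[k]$. The homotopy sends $(y,t)$ to $y\circ h_t$.
\end{proof}

\subsection{Internal iteration}
For the rest of this section $\E$ is an arithmetic universe. Fix an external bound $d$. Finite simplicial sets of dimension at most $d$, and maps between them, are given by finite tables and can be coded by numbers. Subdivision does not raise dimension. Finite colimits and the operation $(n,K)\mapsto\sd^nK$ are primitive recursive in the codes. That $\sd$ is a functor preserving inclusions and finite colimits is an elementary statement about tables, provable in primitive recursive arithmetic; by induction the same holds for $\sd^n$. These statements are therefore true of codes in the natural numbers object $N$.

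Given a family of codes $K\colon\Gamma\to N$ and $X\in\sE$, let $[K,X]\in\E\dn\Gamma$ be the object of simplicial maps from $K$ to $X$. It exists because it is the subobject of $\prod_{j\le d}X_j^{K_j}$ defined by one equation between finite powers for each operator $[i]\to[j]$ with $i,j\le d$. It is independent of the bound $d$, is functorial in both variables, and preserves finite limits in $X$.

It also takes finite colimits of codes to limits. Indeed, a colimit of tables comes with a primitive recursive choice of representatives, and of zigzags from each element to its representative. Induction along these zigzags shows that a compatible family of maps into $X$ factors uniquely through the colimit.

We can now define a simplicial object of $\E\dn N$ by
\[
(\Ex^nX)_k=[\sd^n\Delta^k,X]\qquad(n\in N).
\]
Here $n$ is internal and $k$ is external. Since $\sd^nK$ is the colimit of the $\sd^n\Delta^j$ over the simplices of $K$, we have $[\sd^nK,X]\cong[K,\Ex^nX]$. In particular $\Ex^{a+b}X\cong\Ex^a\Ex^bX$ over $N\times N$. These isomorphisms are induced by the canonical ones between the representing finite simplicial sets, so they are associative, and we treat them as identities.

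The map $e\colon\Ex^nX\to\Ex\Ex^nX=\Ex^{n+1}X$ is induced by a split surjection $\sd^{n+1}\Delta^k\to\sd^n\Delta^k$. Composing the codes of these surjections gives monos $\Ex^nX\to\Ex^mX$ for all $n\le m$ in $N$.

\begin{defi}
The object $RX\in\sE$ is the quotient of the total object of the family $(\Ex^nX)_{n\in N}$ in which $(n,x)$ and $(m,y)$ are identified when they agree in $\Ex^{\max(n,m)}X$. We write $j_n\colon\Ex^nX\to RX$ for the resulting family of maps, and $\eta_X=j_0\colon X\to RX$.
\end{defi}

Thus $R$ is a functor and $\eta$ is natural. At a point $p$, the simplicial set $pRX$ is the union of an increasing chain indexed by the linear order $pN$. The stage $n+1$ of this chain is $\Ex$ of the stage $n$.

The order $pN$ may be non-standard, so induction along it needs care. Call a property of $(\gamma,i)\in p\Gamma\times pN$ \emph{definable} if it is given by a subobject of $\Gamma\times N$, the same for all $p$. Properties built from equations by conjunction, disjunction and existential quantification are definable. Suppose that, for all $p$ and $\gamma$, a definable property holds at $0$ and passes from $i$ to $i+1$. By (S3) the subobject contains $\Gamma\times0$ and is closed under successor, so it is all of $\Gamma\times N$. Every induction on an internal number below has this form. We work at an arbitrary point and omit it from the notation.

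\begin{lem}\label{lem:Rfib}\leavevmode
\begin{enumerate}[\upshape(i)]
\item $R$ preserves finite limits, and $\eta_X$ is invertible in degree $0$.
\item $RX$ is Kan for every $X\in\sE$.
\item If $Y\to X$ is a fibration, then so are $\Ex^nY\to\Ex^nX$, for all $n\in N$, and $RY\to RX$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Each $\Ex^n$ preserves finite limits, and these commute with directed unions. Moreover $\sd^n\Delta^0=\Delta^0$.

(ii) A horn in $RX$ lies in some $\Ex^{n+1}X$, and has a filler in $\Ex^{n+2}X$ by (K2).

(iii) Fix a horn $\Lambda\subset\Delta^k$. By primitive recursion on $n$ we obtain the code of a chain
\[
\sd^n\Lambda=K_0\subset K_1\subset\dots\subset K_l=\sd^n\Delta^k
\]
in which each step is a pushout of a horn inclusion of dimension at most $k$. To pass from $n$ to $n+1$, subdivide each pushout and insert the decomposition given by (K3). Only finitely many such decompositions are needed, and they are fixed in advance.

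A lifting problem for $\Ex^nY\to\Ex^nX$ consists of compatible elements $f\in[K_0,Y]$ and $g\in[K_l,X]$. With $n,f,g$ as parameters, consider the following property of $i$: either $i>l$, or some element of $[K_i,Y]$ extends $f$ and lifts the restriction of $g$. It is definable and holds at $0$. For $i<l$ we have
\[
[K_{i+1},Y]=[K_i,Y]\times_{[\Lambda',Y]}[\Delta^{k'},Y],
\]
where $\Lambda'\subset\Delta^{k'}$ is one of the finitely many ordinary horns of dimension at most $k$. As $Y\to X$ is a fibration, the property passes from $i$ to $i+1$. Taking $i=l$ solves the lifting problem.

Finally, a lifting problem for $RY\to RX$ lies in some stage $n$ and is solved there.
\end{proof}

The next lemma takes the place of the classical theorem that $X\to\Ex^\infty X$ is always a weak equivalence.

\begin{lem}[Idempotence]\label{lem:idem}\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $X$ is Kan, then $\eta_X\colon X\to RX$ is a weak equivalence.
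\item For every $X\in\sE$, the map $R\eta_X\colon RX\to RRX$ is a weak equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an external $k\ge0$ and a vertex of $X$. A \emph{sphere} is a $k$-simplex whose boundary is constant at that vertex; for $k=0$ it is any vertex. In a Kan complex, $\pi_k$ is the set of homotopy classes of spheres. Two spheres are homotopic exactly when there is a $(k+1)$-simplex with certain prescribed faces, which is a definable condition.

(i) All $\Ex^nX$ are Kan by Lemma~\ref{lem:Rfib}(iii), and by (K1) the map from each stage to the next is bijective on $\pi_k$. Let $\alpha$ be a sphere in $\Ex^nX$. Induction on $i\le n$ shows that $\alpha$ is homotopic in $RX$ to a sphere of $\Ex^{n-i}X$. So $\eta_X$ is surjective on $\pi_k$. If two spheres of $X$ are homotopic in $RX$, then they are homotopic in some $\Ex^nX$. Induction on $i\le n$ shows that they are homotopic in $\Ex^{n-i}X$. So $\eta_X$ is injective on $\pi_k$.

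(ii) By (i), $\eta_{RX}$ is a weak equivalence. It agrees with $R\eta_X$ on vertices. So it suffices to show that the two maps send each sphere of $RX$ to homotopic spheres. Write the sphere as $j_n\alpha$, with $\alpha$ a sphere in $\Ex^nX$. We interpolate by means of the maps
\[
\theta_{a,b}=j_a\circ\Ex^a(j_b)\colon\ \Ex^a\Ex^bX\longrightarrow\Ex^aRX\longrightarrow RRX ,
\]
which satisfy $\theta_{0,n}=\eta_{RX}\circ j_n$ and $\theta_{n,0}=R\eta_X\circ j_n$.

For $i\le n$ put $\delta_i=\Ex^i(e_{\Ex^{n-i}X})\colon\Ex^nX\to\Ex^{n+1}X$. Naturality of $e$ and the equations $j_{m+1}\circ e=j_m$ give
\begin{equation}\label{eq:theta}
\theta_{a,b+1}=\theta_{a+1,b+1}\circ\delta_0,\qquad
\theta_{a+1,b}=\theta_{a+1,b+1}\circ\delta_{a+1}\qquad(a+b+1=n).
\end{equation}
For $i<n$ and $Y=\Ex^{n-i-1}X$ we have $\delta_i=\Ex^i(e_{\Ex Y})$ and $\delta_{i+1}=\Ex^i(\Ex e_Y)$. Apply $\Ex^i$, which preserves products, to the homotopy of Lemma~\ref{lem:homotopy}, and restrict along $\Delta^1\to\Ex^i\Delta^1$. The result is a homotopy from $\delta_i$ to $\delta_{i+1}$. It is constant at the base vertex, by naturality with respect to $1\to Y$.

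Hence the spheres $\theta_{a+1,b+1}\delta_i\alpha$ and $\theta_{a+1,b+1}\delta_{i+1}\alpha$ are homotopic in the Kan complex $RRX$. By induction on $i$, all of them are homotopic to $\theta_{a+1,b+1}\delta_0\alpha$. So~\eqref{eq:theta} shows that $\theta_{a,b+1}\alpha$ and $\theta_{a+1,b}\alpha$ are homotopic. By a second induction, on $a\le n$, the sphere $\theta_{a,n-a}\alpha$ is homotopic to $\theta_{0,n}\alpha$. Take $a=n$.
\end{proof}

\section{Coherent stacks as a Van Kampen completion}
\label{sec:main}

\noindent Let $\E$ be an arithmetic universe and $X\in\sE$. The stack $|RX|$ is coherent, by Lemmas~\ref{lem:kan} and~\ref{lem:Rfib}. We shall show that it carries the same coherent objects as $|X|$, in the sense that the pullback functor
\[
\eta^*\colon\Coh(|RX|)\longrightarrow\Coh(|X|)
\]
is an equivalence. There are two steps:
\begin{itemize}
\item coherent maps extend along $|\eta_X|$, and along its pullback to any coherent stack over $|RX|$;
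\item the existence of all these extensions forces their uniqueness.
\end{itemize}

\begin{lem}[Existence of extensions]\label{lem:exist}
Let $Z\in\Coh(|RX|)$. Every coherent map into $\eta^*Z$ is the pullback, along $\eta^*Z\to Z$, of a coherent map into $Z$.
\end{lem}
\begin{proof}
We first claim that for a fibration $W\to X$ the square
\[
\vcenter{\xymatrix@=18pt{
W\ar[r]\ar[d]_{\eta}&X\ar[d]^{\eta}\\
RW\ar[r]&RX}}
\tag{$\dagger$}
\]
realises to a pullback. By (S2) we may test this after pulling back along the cover $X_0\to|X|$. The pullback of $|W|$ is $|X_0\times_XW|$. Since $RW\to RX$ is a fibration and $X_0\simeq|RX_0|$, the pullback of $|RW|$ is
\[
|RX_0\times_{RX}RW|=|R(X_0\times_XW)| .
\]
The comparison map is $\eta$ for the Kan object $X_0\times_XW$. It is an equivalence by Lemma~\ref{lem:idem}(i), which proves the claim.

By Lemma~\ref{lem:resolution}(ii), $Z=|Y|$ for a fibration $Y\to RX$. Then $Y$ is Kan and $\eta^*Z=|X\times_{RX}Y|$. By the same lemma, the given coherent map is the realisation of a fibration $W\to X\times_{RX}Y$. Naturality of $\eta$ gives a commutative diagram
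\[
\xymatrix@R=18pt{
W\ar[r]\ar[d]_{\eta}&X\times_{RX}Y\ar[r]\ar[d]&X\ar[d]^{\eta_{RX}\circ\eta_X\,=\,R\eta_X\circ\eta_X}\\
RW\ar[r]&RY\ar[r]&RRX .}
\]
The right square realises to a pullback because $\eta_Y$ and $\eta_{RX}$ are weak equivalences. The outer rectangle is $(\dagger)$ followed by $R\eta_X$, so it realises to a pullback by Lemma~\ref{lem:idem}(ii). Hence the left square realises to a pullback. Its bottom edge is a map of coherent stacks $|RW|\to|RY|\simeq Z$, as required.
\end{proof}

The second step is an instance of Cisinski's approximation criterion~\cite[\S7.6]{Cisinski}. We give the short direct argument.

\begin{lem}[Uniqueness of extensions]\label{lem:unique}
The functor $\eta^*$ is an equivalence.
\end{lem}
\begin{proof}
It preserves finite limits. It is conservative, since $|\eta_X|$ is a cover by Lemma~\ref{lem:Rfib}(i). It is essentially surjective by Lemma~\ref{lem:exist} for $Z=|RX|$.

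For $q\colon T\to Z$ in $\Coh(|RX|)$, consider the map from the space of sections of $q$ to the space of sections of $\eta^*q$. A section of $q$ is the same as an object $t\colon Z'\to T$ over $T$ for which $qt$ is invertible. A section of $\eta^*q$ is a coherent map into $\eta^*T$, so by Lemma~\ref{lem:exist} it has the form $\eta^*t$. Then $qt$ is invertible, because $\eta^*$ is conservative. So the map of section spaces is surjective on components, for every $q$.

The space of paths between two sections $s,s'$ of $q$ is the space of sections of $Z\times_{s,T,s'}Z\to Z$, and $\eta^*$ preserves this description. By induction, the map of section spaces is surjective on the components of all iterated path spaces. It is therefore an equivalence. Taking for $q$ a product projection shows that $\eta^*$ is fully faithful.
\end{proof}

Combining this with the results of Section~\ref{sec:au}, we obtain the main theorem.

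\begin{thm}\label{thm:main}
Let $\E$ be a pretopos.
\begin{enumerate}[\upshape(i)]
\item If $\E$ is an arithmetic universe, then $\hE$ is a \vk-completion of $\E$. Moreover, every simplicial object of $\hE$ has a \vk-colimit, and so does every diagram whose shape has finitely many simplices in each dimension.
\item If $\E$ has a natural numbers object, then it is an arithmetic universe if and only if it has a \vk-completion and each of its objects embeds in a group.
\item If $\E$ is locally cartesian closed, for instance an elementary topos, then it has a \vk-completion if and only if it has a natural numbers object.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $D\colon J\to\hE$ be a diagram of one of the two kinds, and let $P$ be its colimit in $\X$. Then $P$ is the realisation of a simplicial object of $\hE$. In the first case this is $D$ itself. In the second it is the simplicial replacement $[n]\mapsto\coprod_{\sigma\in J_n}D_{\sigma(0)}$, whose coproducts are finite. By Lemma~\ref{lem:resolution}(i), $P\simeq|X|$ for some $X\in\sE$. By Lemmas~\ref{lem:coherent} and~\ref{lem:unique}, pulling back along the cocone $D\to|X|\to|RX|$ gives equivalences
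\[
\hE\dn|RX|=\Coh(|RX|)\simeq\Coh(P)\simeq\lim\nolimits_j\Coh(D_j)=\lim\nolimits_j\hE\dn D_j .
\]
So this cocone is \vk\ in $\hE$. The conditions on discrete objects and on $\pi_0$ follow from Lemma~\ref{lem:coherent}(iv) and (S2).

(ii) Combine (i) with Proposition~\ref{prop:lists} and Lemma~\ref{lem:groups}.

(iii) Combine (i) with Example~\ref{exa:lcc} and Proposition~\ref{prop:nno}.
\end{proof}

\begin{rem}
The embedding $\E\to\hE$ preserves finite coproducts and pushouts along monos. Indeed, these are preserved by points and are homotopy colimits in $\mathbf{Set}$, so they are already colimits in $\X$. If $\E$ is a topos, then its subobject classifier is also one for $\hE$. This is because the coherent subobjects of a coherent stack $Y$ correspond to those of $\pi_0Y$, by Lemma~\ref{lem:coherent}(ii).
\end{rem}

\section{A completion without lists}
\label{sec:exotic}

\noindent We now show that the condition on groups in Theorem~\ref{thm:main}(ii) is needed. Let $\Fd$ be the category of finite-dimensional simplicial sets. It is closed in simplicial sets under finite limits and finite colimits, and it contains the constant object $\mathbb N$. So it is a pretopos with a natural numbers object. Its completion rests on the fact that its automorphisms cannot be deformed. Part (i) of the next lemma is folklore.

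\begin{lem}[Rigidity]\label{lem:rigid}\leavevmode
\begin{enumerate}[\upshape(i)]
\item A finite-dimensional Kan complex is constant.
\item If $Y,Y'\in\Fd$, then every isomorphism $Y\times\Delta^1\to Y'\times\Delta^1$ over $\Delta^1$ has the form $f\times\Delta^1$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that an $m$-simplex \emph{jumps} at $j<m$ if it is not in the image of the degeneracy $s_j$. By the Eilenberg--Zilber lemma, a simplex of a $d$-dimensional simplicial set has at most $d$ jumps.

(i) Suppose that $x$ is non-degenerate of dimension $k\ge1$. By the Kan condition there is an edge from its last vertex to its first. Join $r$ copies of $x$ by copies of this edge. This defines a map on a contractible union of consecutive faces of $\Delta^{r(k+1)-1}$, and the map extends to the whole simplex. The extension has at least $rk$ jumps, which is impossible for large $r$.

(ii) We may assume that $Y'=Y$. Then the isomorphism is an edge $g$ of the simplicial group $G$ of automorphisms of $Y$. For $y\in Y_m$ and monotone $t\colon[m]\to[1]$, it sends $(y,t)$ to $((t^*g)\cdot y,\,t)$. We must show that $(t^*g)\cdot y$ does not depend on $t$.

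Fix $i\le m$. Define a simplicial set $\tilde Y$ by $\tilde Y_r=Y_{m+r}$, with faces $d_{i+j}$ and degeneracies $s_{i+j}$ for $0\le j\le r$. Counting jumps shows that $\tilde Y$ is finite-dimensional. The simplicial group $\tilde G$, defined in the same way, acts on it. The orbit of the vertex $y$ is a quotient of $\tilde G$ by a simplicial subgroup, and hence a Kan complex. By (i) it is constant.

Let $u\colon[m+1]\to[1]$ be the monotone map with $u(i)=0$ and $u(i+1)=1$. Then $(u^*g)\cdot s_iy$ is an edge of this orbit, so its two ends agree. They are the values of $(t^*g)\cdot y$ for the maps $t$ with exactly $i$ and exactly $i+1$ zeros. Letting $i$ run from $0$ to $m$ gives the result.
\end{proof}

Let $\Y$ be the $\infty$-topos of simplicial spaces. Its discrete objects are the simplicial sets, and $\pi_0$ is computed in each degree. Let $\T\subseteq\Y$ be the full subcategory of those $Y$ whose degeneracy maps $Y_n\to Y_{n+1}$ are monos, that is, inclusions of components, and for which $\pi_0Y$ is finite-dimensional.

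\begin{thm}\label{thm:exotic}
$\T$ is a \vk-completion of $\Fd$, although $\Fd$ is not an arithmetic universe. For $X\in\Fd$, the pushout of $1\leftarrow X\to1$ in $\T$ is the constant simplicial space on the suspension of the geometric realisation of $X$.
\end{thm}
\begin{proof}
Simplicial groups are Kan, so the groups in $\Fd$ are constant by Lemma~\ref{lem:rigid}(i). Hence $\Delta^1$ embeds in none of them, and $\Fd$ is not an arithmetic universe by Lemma~\ref{lem:groups}.

\smallskip\noindent\emph{Null and separated maps.}
Call a map in $\Y$ \emph{null} if it is right orthogonal to all projections $A\times\Delta^1\to A$; it suffices to take $A=\Delta^n$. This is the same as being right orthogonal to all codegeneracies $\Delta^{n+1}\to\Delta^n$. Indeed, each codegeneracy is a retract of $\Delta^n\times\Delta^1\to\Delta^n$. Conversely, the usual triangulation of the prism obtains this projection by gluing the $n+1$ codegeneracies in a row along sections.

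Call a map \emph{separated} if its diagonal is null. Equivalently, it is right orthogonal to all projections $A\times S\to A$, where $S$ is the pushout of $1\leftarrow\Delta^1\to1$ in $\Y$. By the theory of nullification~\cite{RSS,ABFJ,CORS}, separated maps are the right class of a factorisation system whose left class is stable under pullback. Monos are separated, so maps in the left class are covers.

An object $Y$ is separated exactly when its degeneracy maps are monos. In that case $Y\to\pi_0Y$ is null, as one sees by testing against codegeneracies.

\smallskip\noindent\emph{Finite limits.}
Separated objects are closed under limits, and $\pi_0$ preserves finite products. If $Z\to Y$ is null, then a simplex of $Z$ over a degenerate simplex is degenerate, so $\dim\pi_0Z\le\dim\pi_0Y$. For a cospan $Y\to B\leftarrow Y'$ in $\T$, the map $Y\times_BY'\to Y\times Y'$ is null, being a pullback of the diagonal of $B$. Hence $\T$ is closed under finite limits. Its discrete objects form $\Fd$, and $\pi_0$ provides the required reflection.

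\smallskip\noindent\emph{Extension of families.}
Call a map $Q\to P$ in $\Y$ \emph{tame} if $\Delta^n\times_PQ$ lies in $\T$ for every $\Delta^n\to P$. Maps of $\T$ are tame. Tame maps are separated, since separatedness can be tested over simplices. For sufficiently large regular $\kappa$, relatively $\kappa$-compact maps have a classifier~\cite[\S6.1.6]{HTT}, and the tame ones among them are classified by a subobject $U$ of it.

We claim that $U$ is separated. This means that for $Y,Y'\in\T$ over $B=\Delta^n$, the map of spaces of equivalences
\[
\Eq_B(Y,Y')\longrightarrow\Eq_{B\times\Delta^1}(Y\times\Delta^1,Y'\times\Delta^1)
\]
is invertible. Since $Y'\to\pi_0Y'$ is null, $\Map_B(Y,Y')\to\Map_B(Y\times\Delta^1,Y')$ is a pullback of the injection of sets
\[
\Map_B(\pi_0Y,\pi_0Y')\longrightarrow\Map_B(\pi_0Y\times\Delta^1,\pi_0Y').
\]
So it is a mono. By Lemma~\ref{lem:rigid}(ii) its image contains every equivalence over $B\times\Delta^1$. The preimage of such an equivalence is its restriction to a vertex of $\Delta^1$, and so is an equivalence. This proves the claim.

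\smallskip\noindent\emph{Finite colimits.}
Let $D$ be a finite diagram in $\T$ with colimit $P$ in $\Y$. Factor $P\to1$ as a map $\ell\colon P\to P'$ in the left class followed by a separated map. The $D_j$ jointly cover $P'$, so $\pi_0P'$ is finite-dimensional and $P'\in\T$. We show that the cocone $D\to P'$ is \vk\ in $\T$.

As colimits in $\Y$ are \vk, $\lim_j\T\dn D_j$ is a full subcategory of $\Y\dn P$, and the functor in question is $\ell^*$. For $Z,Z'\in\T\dn P'$, the map $\ell^*Z\to Z$ is in the left class and $Z'\to P'$ is separated. So $\ell^*$ is fully faithful.

Now let $Q\to P$ have pullbacks $Q_j\to D_j$ in $\T$. It is tame, because every simplex of $P$ lifts to some $D_j$. Choose $\kappa$ so large that it is classified by a map $P\to U$. Since $U$ is separated, this map extends along $\ell$. So $Q=\ell^*Q'$ for a tame map $Q'\to P'$. The object $Q'$ is separated and is jointly covered by the $Q_j$, so it lies in $\T$. Hence $\ell^*$ is essentially surjective.

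\smallskip\noindent\emph{Suspensions.}
Let $Z\in\T$. A cocone from $1\leftarrow X\to1$ to $Z$ consists of two vertices of $Z$ and a map from $X$ to the object of paths between them. That object is null over $1$, so it is a constant simplicial space. The space of cocones is therefore unchanged if we replace $X$ by the constant object on its geometric realisation. The pushout of the new span in $\Y$ is constant, and so it lies in $\T$.
\end{proof}

\begin{rem}
Taking $X=\partial\Delta^2$ exhibits the $2$-sphere as the suspension of a discrete object of $\T$. Taking $X=\Delta^1$ gives a discrete object with two disjoint points and contractible suspension. Neither is possible in homotopy type theory, where the suspension of a set is a $1$-type~\cite{Warn} and acyclic sets are contractible~\cite{BJR}. So neither of those theorems follows from finite limits and finite \vk-colimits, even in the presence of $\pi_0$ and a standard natural numbers object.
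\end{rem}

\section{Conclusion, related work and future work}

\noindent We have shown that an elementary topos can be enlarged, without new discrete objects, so that all finite colimits become Van Kampen exactly when it has natural numbers. The construction needs only the structure of an arithmetic universe. Together with a condition on groups, the existence of a completion characterises arithmetic universes among pretoposes with natural numbers.

The closest earlier work is that of Gambino, Henry, Sattler and Szumi{\l}o~\cite{GHSS}. They use external countable coproducts and fibrations with chosen fillers, and they obtain local cartesian closure when the original category has it. We use internal iteration and fillers that exist only locally; the latter is what keeps the discrete objects fixed. Henry~\cite[Remark~C.4]{Henry} expressed the expectation that list objects suffice for much of the small object argument. The $\infty$-category $\hE$ is Lurie's~\cite{SAG}, and coherent groupoids have been used to approach a higher effective topos~\cite{AE}. Our contribution is the existence and the Van Kampen property of its colimits over an arbitrary arithmetic universe.

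We do not claim that $\hE$ is locally cartesian closed or has object classifiers, and so Theorem~\ref{thm:main} does not produce an elementary $\infty$-topos in the sense of~\cite{RasekhTheory}. We also leave open an intrinsic description of all pretoposes that have a \vk-completion. Such a description would have to include both the arithmetic universes, which have many groups, and the pretopos of Section~\ref{sec:exotic}, which has very few.

\begin{thebibliography}{99}

\bibitem{Anel}
M.~Anel. The category of $\pi$-finite spaces. arXiv:2107.02082.

\bibitem{ABFJ}
M.~Anel, G.~Biedermann, E.~Finster, and A.~Joyal. Left-exact localizations of $\infty$-topoi I: Higher sheaves. \emph{Adv.\ Math.}, 400:108268, 2022.

\bibitem{AE}
S.~Awodey and J.~Emmenegger. Toward the effective 2-topos. Preprint, 2025.

\bibitem{BJR}
U.~Buchholtz, T.~de~Jong, and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. \emph{J.\ Symb.\ Log.}, 2025.

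\bibitem{CLW}
A.~Carboni, S.~Lack, and R.~F.~C. Walters. Introduction to extensive and distributive categories. \emph{J.\ Pure Appl.\ Algebra}, 84:145--158, 1993.

\bibitem{CORS}
J.~D. Christensen, M.~Opie, E.~Rijke, and L.~Scoccola. Localization in homotopy type theory. \emph{Higher Structures}, 4(1):1--32, 2020.

\bibitem{Cisinski}
D.-C. Cisinski. \emph{Higher categories and homotopical algebra}. Cambridge University Press, 2019.

\bibitem{GHSS}
N.~Gambino, S.~Henry, C.~Sattler, and K.~Szumi{\l}o. The effective model structure and $\infty$-groupoid objects. \emph{Forum Math.\ Sigma}, 10:e34, 2022.

\bibitem{GJ}
P.~G. Goerss and J.~F. Jardine. \emph{Simplicial homotopy theory}. Birkh\"auser, 1999.

\bibitem{HS}
T.~Heindel and P.~Soboci\'nski. Being Van Kampen is a universal property. \emph{Log.\ Methods Comput.\ Sci.}, 7(1:14):1--22, 2011.

\bibitem{Henry}
S.~Henry. Weak model categories in classical and constructive mathematics. \emph{Theory Appl.\ Categ.}, 35, 2020. arXiv:1807.02650.

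\bibitem{Jardine}
J.~F. Jardine. Simplicial presheaves. \emph{J.\ Pure Appl.\ Algebra}, 47:35--87, 1987.

\bibitem{Elephant}
P.~T. Johnstone. \emph{Sketches of an elephant: a topos theory compendium}. Clarendon Press, 2002.

\bibitem{Kan}
D.~M. Kan. On c.s.s.\ complexes. \emph{Amer.\ J.\ Math.}, 79:449--476, 1957.

\bibitem{LS05}
S.~Lack and P.~Soboci\'nski. Adhesive and quasiadhesive categories. \emph{RAIRO Theor.\ Inform.\ Appl.}, 39(3), 2005.

\bibitem{LS06}
S.~Lack and P.~Soboci\'nski. Toposes are adhesive. In \emph{Graph Transformations (ICGT 2006)}, volume 4178 of \emph{LNCS}, pages 184--198. Springer, 2006.

\bibitem{HTT}
J.~Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.

\bibitem{SAG}
J.~Lurie. \emph{Spectral algebraic geometry}. Book manuscript, 2018.

\bibitem{Maietti}
M.~E. Maietti. Joyal's arithmetic universe as list-arithmetic pretopos. \emph{Theory Appl.\ Categ.}, 24:39--83, 2010.

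\bibitem{Mar1}
Y.~Maruyama. Higher tripos theory. arXiv:2610.27163, 2026.

\bibitem{Mar2}
Y.~Maruyama. Higher realizability toposes. arXiv:2611.29832, 2026.

\bibitem{MG}
A.~Mazel-Gee. Model $\infty$-categories I: some pleasant properties of the $\infty$-category of simplicial spaces. arXiv:1412.8411.

\bibitem{Moss}
S.~Moss. Another approach to the Kan--Quillen model structure. \emph{J.\ Homotopy Relat.\ Struct.}, 15:143--165, 2020.

\bibitem{RasekhTheory}
N.~Rasekh. A theory of elementary higher toposes. arXiv:1805.03805.

\bibitem{RasekhNNO}
N.~Rasekh. Every elementary higher topos has a natural number object. \emph{Theory Appl.\ Categ.}, 37, 2021. arXiv:1809.01734.

\bibitem{RasekhFilter}
N.~Rasekh. Filter quotients and non-presentable $(\infty,1)$-toposes. \emph{J.\ Pure Appl.\ Algebra}, 225, 2021.

\bibitem{Rezk}
C.~Rezk. Toposes and homotopy toposes. Lecture notes, 2010.

\bibitem{RSS}
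E.~Rijke, M.~Shulman, and B.~Spitters. Modalities in homotopy type theory. \emph{Log.\ Methods Comput.\ Sci.}, 16(1), 2020.

\bibitem{SW}
C.~Sattler and D.~W\"arn. Natural numbers from integers. In \emph{Logic in Computer Science (LICS 2024)}. ACM, 2024. arXiv:2405.18388.

\bibitem{Warn}
D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339, 2024.

\end{thebibliography}
\end{document}
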